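\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\sd}{\mathbin{\triangle}}

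\title{Pandora's Problem with Nonobligatory Inspection:\\
An EPTAS and a Nearly Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pandora's problem with nonobligatory inspection, a searcher may pay to learn
the prize in a box, or may take a box unopened. The problem is
NP-hard~\cite{FLL23}. Beyhaghi and Cai~\cite{BC23} and Fu, Li, and
Liu~\cite{FLL23} gave polynomial time approximation schemes, in which the degree
of the polynomial grows with $1/\eps$.

We determine how the running time depends on $\eps$, up to logarithmic factors in
the exponent. Our first result is a deterministic algorithm that finds a
$(1-\eps)$-optimal policy for an instance $\I$ in time
$2^{\widetilde O(1/\eps)}\poly(|\I|)$. This is the first efficient approximation
scheme (EPTAS) for the problem. Our second result is that a factor of
$2^{\widetilde\Omega(1/\eps)}$ is necessary under the Exponential Time
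Hypothesis. Finally, the problem is strongly NP-hard even when all prizes come
from one fixed set of $15$ values, and it has no FPTAS unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Pandora's box problem~\cite{Wei79}, a searcher may keep the prize in one of
$n$ closed boxes. The prizes are independent, their distributions are known, and
looking inside a box has a cost. The searcher wants to maximize the expected
prize kept, net of all costs paid. If a box must be opened before it is kept,
Weitzman's index rule is optimal.

The \emph{nonobligatory inspection} model~\cite{GMS08,Dov18} also lets the
searcher claim a box closed. With this option the best order of inspection can
depend on the values seen~\cite{Dov18}, and finding an optimal policy is
NP-hard~\cite{FLL23}. Beyhaghi and Cai~\cite{BC23} and, independently, Fu, Li,
and Liu~\cite{FLL23} showed that some optimal policy has two phases, and that the
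problem admits a PTAS.

These results leave the cost of accuracy undetermined. Both schemes have running
times of the form $n^{f(\eps)}$ with $f$ unbounded. The hardness proof, on the
other hand, starts from \textsc{Partition} and uses exponentially small
probabilities, so it allows a running time of $\poly(n,1/\eps)$. We improve both
sides until they nearly meet.

\subsection{Our Results}

An instance $\I$ lists the costs and the distributions explicitly, and $|\I|$ is
its encoding length. We write $\OPT$ for the optimal expected utility. All
algorithms in this paper are deterministic.

\subsubsection{EPTAS}

Our algorithm replaces the PTAS of \cite{BC23,FLL23} by a scheme whose polynomial
part does not depend on $\eps$. The proof is in Section~\ref{sec:eptas}.

\begin{theorem}\label{thm:eptas}
Given an instance $\I$ and $\eps\in(0,1/2]$, a policy with expected utility at
least $(1-\eps)\OPT$ can be computed in time
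\[
2^{O(\eps^{-1}\log^{9}(1/\eps))}\cdot\poly(|\I|).
\]
The output is either Weitzman's policy or a two-phase policy.
\end{theorem}

\subsubsection{A Nearly Matching Lower Bound}

By a \emph{$(1-\eps)$-approximation algorithm} we mean an algorithm that either
outputs a number in $[(1-\eps)\OPT,\OPT]$, or carries out a policy whose expected
utility lies in this range. Under the Exponential Time Hypothesis (ETH), only the
logarithmic factor in Theorem~\ref{thm:eptas} can be improved. The proof is in
Section~\ref{sec:eth}.

\begin{theorem}\label{thm:eth}
There is an absolute constant $C$ such that, unless ETH fails, no
$(1-\eps)$-approximation algorithm runs in time
$2^{O(\eps^{-1}/\log^{C}(1/\eps))}\cdot\poly(|\I|)$ for all $\I$ and
$\eps\in(0,1/2]$.
\end{theorem}

\subsubsection{Strong NP-Hardness}

Under the weaker assumption $\mathrm P\ne\mathrm{NP}$ we rule out an FPTAS, even
for a fixed common support. The proof is in Section~\ref{sec:strong}.

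\begin{theorem}\label{thm:strong}
Pandora's problem with nonobligatory inspection is strongly NP-hard, and has no
FPTAS unless $\mathrm P=\mathrm{NP}$. Both statements hold when all values lie in
the $15$-element set $\{0,\,5,\,6,\,6.1,\,6.2,\ldots,6.9,\,7,\,8,\,9\}$.
\end{theorem}

We do not determine the power of the logarithm in the optimal exponent. We also
leave open whether there is an FPTAS for the three-point common support used
in~\cite{FLL23}.

\subsection{Our Techniques}

\subsubsection{EPTAS}

We start from the two-phase structure, the removal of costs, and the rounding of
thresholds in~\cite{BC23}. We do not use the stochastic dynamic programs
of~\cite{FLX18}, on which both earlier schemes rest.

\paragraph{Challenge 1: too many candidates for the important boxes.}
Guessing even $1/\eps$ boxes of the optimal order takes time $n^{1/\eps}$. We
show that, unless Weitzman's policy is already nearly optimal, all thresholds lie
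above one computable level $\theta$. We define the size of a box by what it
contributes above $\theta$. The sizes of \emph{all} $n$ boxes then sum to
$O(\log(1/\eps))$. So there are few large boxes, and we know in advance which
they are.

\paragraph{Challenge 2: too much information about the second phase.}
The first phase can be cut into $\widetilde O(1/\eps)$ blocks. After each block,
the utility of the second phase is a function of the value found, and this
function takes $\widetilde O(1/\eps)$ numbers to describe. Guessing all of them
would put $1/\eps^2$ in the exponent. Instead we view the policy as a measure on
a grid of blocks and values, and guess the rounded masses of the dyadic
rectangles. Only $\widetilde O(1/\eps)$ of these are nonzero. A concavity
argument shows that they determine the second phase accurately enough. Placing
the small boxes is then a linear program, which we round by the Beck--Fiala
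method.

\subsubsection{Hardness}

Opening a box with a low index before a box with a high index causes a loss. To
first order, this loss is the inner product of the two tail functions. We use
this to embed a family of ordering problems into Pandora's problem, and we encode
\textsc{Vertex Cover} in that family. Each vertex is a pair of high-index boxes
that may be swapped. Each edge is a low-index box with two favorite positions,
one for each endpoint.

\paragraph{Challenge 3: keeping the gap near $1/n$.}
An embedding in dimension $d$ shrinks the gap by a factor $\poly(d)$, so
Theorem~\ref{thm:eth} can afford only polylogarithmic dimension. Our
representation in that dimension has a small constant error in each of
$\Theta(n^2)$ interactions, while the gap to be detected is only $\Theta(n)$. Two
devices make these errors harmless. We tune each low-index box so that its
penalty is \emph{exactly} zero at its favorite positions. We also add anchor
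boxes, which charge more for any distortion of the intended order than the edges
can gain from it.

\subsection{Related Work}

\paragraph{Prior work.}
Guha, Munagala, and Sarkar~\cite{GMS08} gave a $0.8$-approximation and showed
that only one box ever needs to be claimed closed; see also~\cite{BK19}. The
closest works are \cite{BC23} and \cite{FLL23}. Lemmas~\ref{lem:max}
and~\ref{lem:utility} restate results of~\cite{BC23}, and
Lemma~\ref{lem:thresholds} adds the floor $\theta$ to their analysis of
thresholds. From~\cite{FLL23} we take the idea of spacing a grid of values by an
additive proxy for the remaining utility. Our Lemma~\ref{lem:normal} extends
their loss formula for three-point distributions. Recently, Beyhaghi, Han, and
Luqman~\cite{BHL26} extended the PTAS to the selection of several boxes. The
degree of their running time also depends on $\eps$.

\paragraph{Additional related work.}
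Efficient schemes are known for free-order prophets~\cite{SS21,LPPSS21}, and for
ProbeMax and Pandora's box with commitment~\cite{SS21}. Grouping probes into
blocks goes back to~\cite{BGK11,FLX18}. Guessing statistics of the blocks and
rounding an assignment LP is the approach of Segev and Singla~\cite{SS21}. Our
rounding is that of Beck and Fiala~\cite{BF81}, and applying it to dyadic
rectangles is a classical idea of Beck~\cite{Bec81}. The use of short PCPs to
prove nearly tight lower bounds for approximation schemes is due to
Marx~\cite{Mar07}.

\subsection{Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:eptas} gives the
algorithm, and Section~\ref{sec:hard} gives the two lower bounds. Proofs omitted
from these sections appear in Appendices~\ref{app:model}, \ref{app:eptas},
and~\ref{app:hard}.

\section{Model and Preliminaries}\label{sec:model}

We write $[t]=\{1,\ldots,t\}$, and $S-i$ and $S+i$ for $S\setminus\{i\}$ and
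$S\cup\{i\}$. The set of boxes is $\M=[n]$. Box $i$ has a cost $c_i\ge0$ and an
independent value $v_i\ge0$ with finite support and mean $\mu_i$. All input
numbers are rational. At each step the searcher opens a box, stops with the best
value seen (initially $0$), or stops by claiming a closed box.

Let $V(S,\alpha)$ be the optimal expected utility when the closed boxes are $S$
and the best value seen, the \emph{outside option}, is $\alpha\ge0$. Then
\begin{equation}\label{eq:bellman}
V(S,\alpha)=\max\Bigl\{\alpha,\ \max_{i\in S}\mu_i,\
\max_{i\in S}\bigl(\E\,V(S-i,\max\{\alpha,v_i\})-c_i\bigr)\Bigr\}.
\end{equation}
Put $V(S)=V(S,0)$, so that $\OPT=V(\M)$.

The \emph{index} $\sigma_i$ is the least solution of $\E(v_i-\sigma_i)^+=c_i$,
and $\kappa_i=\min\{v_i,\sigma_i\}$. For $S\subseteq\M$ and $\alpha\ge0$ define
\[
W_S=\max\{0,\max_{i\in S}\kappa_i\},\qquad
h_S(\alpha)=\E(W_S-\alpha)^+=\int_\alpha^\infty\Pr[W_S>t]\,dt,\qquad
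w_S(\alpha)=\alpha+h_S(\alpha).
\]
The function $w_S(\alpha)=\E\max\{\alpha,W_S\}$ is nondecreasing in $S$ and in
$\alpha$, and is $1$-Lipschitz in $\alpha$.

\begin{fact}[\cite{Wei79,KWW16}]\label{fact:weitz}
Weitzman's policy on the boxes $S$ with outside option $\alpha$ has expected
utility $w_S(\alpha)$. No policy that never claims a closed box does better.
\end{fact}

\begin{definition}[two-phase policy]
A two-phase policy is given by distinct boxes $i_1,\ldots,i_k,b$ and thresholds
$\tau_1,\ldots,\tau_k$. It opens $i_1,i_2,\ldots$ in order. At the first $j$ with
$v_{i_j}>\tau_j$, it switches to Weitzman's policy on
$\U_j=\M\setminus\{i_1,\ldots,i_j\}$ with outside option $v_{i_j}$. If there is
no such $j$, it claims the \emph{backup box} $b$ closed.
\end{definition}

The next two lemmas are from~\cite{BC23}, in our notation.
Appendix~\ref{app:model} has short proofs. Let
\[
q_i(\tau)=\Pr[v_i>\tau],\qquad
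r_i(\tau,S)=\E\bigl[\one[v_i>\tau]\,(\kappa_i+h_S(v_i))\bigr].
\]
For $0\le\tau\le\sigma_i$, the quantity $r_i(\tau,S)$ is nonnegative and
nondecreasing in $S$.

\begin{lemma}\label{lem:max}
For all $S$ and $\alpha\ge0$, we have $V(S,\alpha)=\max\{V(S),w_S(\alpha)\}$.
\end{lemma}

\begin{lemma}\label{lem:utility}
A two-phase policy with $0\le\tau_j\le\sigma_{i_j}$ for all $j$ has expected
utility
\[
\sum_{j=1}^kP_j\,r_{i_j}(\tau_j,\U_j)+P_{k+1}\,\mu_b,
\qquad\text{where } P_j=\prod_{j'<j}\bigl(1-q_{i_{j'}}(\tau_{j'})\bigr).
\]
\end{lemma}

When $D$ is a power of two, the \emph{dyadic intervals} of $[D]$ are its subsets
of the form $\{a2^k+1,\ldots,(a+1)2^k\}$. There are $2D-1$ of them, and each
point lies in $1+\log_2D$ of them. Every interval of $[D]$ is a disjoint union of
at most $2(1+\log_2D)$ dyadic intervals. A \emph{dyadic rectangle} is a product
of two dyadic intervals.

\section{EPTAS}\label{sec:eptas}

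This section proves Theorem~\ref{thm:eptas}. In Section~\ref{sec:size} we bound
the total size of the boxes and discretize the thresholds. In
Section~\ref{sec:blocks} we replace orders by assignments to blocks. In
Section~\ref{sec:profiles} we show that a short profile controls the nonlinear
part of the objective. Section~\ref{sec:alg} gives the algorithm.

Let $A=\max\{w_\M(0),\max_i\mu_i\}$. Clearly $A\le\OPT$. If a policy stops
whenever it would have claimed a closed box, it loses at most $\max_i\mu_i$. So
$\OPT\le2A$ by Fact~\ref{fact:weitz}. The case $A=0$ is trivial. Otherwise we
scale values and costs so that $A=1$ and $1\le\OPT\le2$.

Throughout the section, $\eta>0$ is a rational number below a sufficiently small
absolute constant, and $\ell=\log_2(1/\eta)$. All constants hidden in $O(\cdot)$
are absolute.

\subsection{Sizes and Thresholds}\label{sec:size}

Define $\theta>0$ by $w_\M(\theta)=w_\M(0)+\eta$. Note that
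$\theta\le w_\M(\theta)\le2$. Let $g_i(u)=\E(\kappa_i-u)^+$. The \emph{size} of
box $i$ is
\[
z_i=\Pr[\kappa_i>\theta]+g_i(\theta).
\]
A box is \emph{large} if $z_i>\eta$, and \emph{small} otherwise. Put
$Z=\sum_iz_i$. For $t\ge\theta$, let
\[
\Lambda_S(t)=-\ln\Pr[W_S\le t]=\sum_{i\in S}-\ln\bigl(1-\Pr[\kappa_i>t]\bigr).
\]

\begin{lemma}\label{lem:size}
We have $\Pr[W_\M\le\theta]\ge\eta/2$ and $Z\le2\ln(2/\eta)+1=O(\ell)$.
\end{lemma}

\begin{proof}
The first claim follows from $\eta=\E(\theta-W_\M)^+\le2\Pr[W_\M\le\theta]$. With
$L=\ln(2/\eta)$, it gives $\sum_i\Pr[\kappa_i>t]\le\Lambda_\M(t)\le L$ for all
$t\ge\theta$. Since $x\le(1+x)(1-e^{-x})$ for $x\ge0$, we also get
\[
\sum_ig_i(\theta)\le\int_\theta^\infty\Lambda_\M(t)\,dt
\le(1+L)\int_\theta^\infty\Pr[W_\M>t]\,dt\le1+L.\qedhere
\]
\end{proof}

A threshold $\tau$ is \emph{admissible} for box $i$ if
$\tau\in\{\theta,\theta+\eta,\theta+2\eta,\ldots\}$, $\tau\le2$, and
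$\tau<\sigma_i$. In that case
$q_i(\tau)=\Pr[\kappa_i>\tau]\le\Pr[\kappa_i>\theta]$. Hence $q_i(\tau)\le z_i$,
and $q_i(\tau)<1$ by Lemma~\ref{lem:size}.

If $\OPT\le w_\M(\theta)$, then Weitzman's policy is within $\eta$ of optimal.
Otherwise, admissible thresholds suffice.

\begin{lemma}\label{lem:thresholds}
If $\OPT>w_\M(\theta)$, then some two-phase policy with admissible thresholds has
expected utility at least $\OPT-\eta$.
\end{lemma}

\begin{proof}
We build the policy while shrinking a set $S$, initially $\M$, and we maintain
the invariant $V(S)>w_S(\theta)$. At each step we apply the first rule that fits.
\begin{enumerate}
\item If $V(S)=\mu_b$ for some $b\in S$, make $b$ the backup box and finish.
\item If $V(S)=V(S-i)$ for some $i\in S$, replace $S$ by $S-i$. The invariant
persists because $w_{S-i}\le w_S$.
\item Otherwise, since $V(S)>0$, equation \eqref{eq:bellman} and
Lemma~\ref{lem:max} give a box $i\in S$ with
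\begin{equation}\label{eq:step}
V(S)=\E\max\{V(S-i),w_{S-i}(v_i)\}-c_i .
\end{equation}
Append $i$ to the first phase, with the threshold defined below, and replace $S$
by $S-i$.
\end{enumerate}
Consider rule 3. If $V(S-i)\le w_{S-i}(\theta)$, then \eqref{eq:step} and
Fact~\ref{fact:weitz} would give
$V(S)\le\E\,w_{S-i}(\max\{\theta,v_i\})-c_i\le w_S(\theta)$, which is false. So
the invariant persists, and there is $\tau^*\in(\theta,2]$ with
$w_{S-i}(\tau^*)=V(S-i)$. Since rule 2 did not apply,
\[
0<V(S)-V(S-i)=\E\bigl(w_{S-i}(v_i)-w_{S-i}(\tau^*)\bigr)^+-c_i
\le\E(v_i-\tau^*)^+-c_i .
\]
Thus $\tau^*<\sigma_i$. We give box $i$ the admissible threshold
$\tau\in(\tau^*-\eta,\tau^*]$.

The invariant fails for $S=\emptyset$, so the construction ends with rule 1. We
show by backward induction that the policy earns at least $V(S)-\eta$ from the
step with set $S$ onward. This is clear for rules 1 and 2. For rule 3 there are
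two cases. If $v_i\le\tau$, the maximum in \eqref{eq:step} equals $V(S-i)$, and
the induction hypothesis applies. If $v_i>\tau$, the second phase has at least
the boxes $S-i$ available. It therefore earns at least $w_{S-i}(v_i)$, and
$w_{S-i}(v_i)\ge w_{S-i}(\tau^*)-\eta=V(S-i)-\eta$. In both cases the
continuation earns at least the maximum in \eqref{eq:step} minus $\eta$.
\end{proof}

\subsection{From Orders to Assignments}\label{sec:blocks}

Let $D=O(\ell/\eta)$ be the least power of two with $D\ge2Z/\eta+2$. Fix a backup
box $b$.

\begin{definition}[assignment]
An \emph{option} for a box $i\ne b$ is a pair $(s,\tau)$, where $s\in[D-1]$ is a
\emph{block} and $\tau$ is admissible for $i$. In addition, every box, including
$b$, has the option $(D,\infty)$ of staying out of the first phase. An
\emph{assignment} $a$ picks one option $(s_i,\tau_i)$ for each box $i$.
\end{definition}

An assignment defines a two-phase policy, which goes through blocks
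$1,\ldots,D-1$ and orders each block arbitrarily. Let $U(a)$ be its expected
utility. Note that $q_i(\infty)=r_i(\infty,S)=0$. Put
\[
Q_s(a)=\prod_{i:\,s_i\le s}\bigl(1-q_i(\tau_i)\bigr),\qquad S_s(a)=\{i:s_i>s\}.
\]
For assignments $a=(s_i,\tau_i)_{i\in\M}$ and $a'$, define
\begin{equation}\label{eq:phi}
\Phi(a\mid a')=\sum_{i\in\M}\frac{Q_{s_i}(a')}{1-q_i(\tau_i)}\;
r_i\bigl(\tau_i,S_{s_i}(a')\bigr)+Q_D(a')\,\mu_b .
\end{equation}
This evaluates the options of $a$ in the environment created by $a'$. When $a'$
is fixed, each term depends on the option of at most one box.

\begin{lemma}\label{lem:blocks}
Every assignment satisfies $U(a)\ge\Phi(a\mid a)$. If $\OPT>w_\M(\theta)$, then
for some backup box there is an assignment $a^*$ with
$\Phi(a^*\mid a^*)\ge\OPT-4\eta$.
\end{lemma}

The proof, in Appendix~\ref{app:eptas}, cuts the policy of
Lemma~\ref{lem:thresholds} into short blocks.

\subsection{Dyadic Loads Determine the Environment}\label{sec:profiles}

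The function $g=\sum_ig_i$ is continuous, nonincreasing, and eventually zero, and
$g(\theta)\le Z$. So we can choose $\theta=u_1\le u_2\le\cdots\le u_D$ with
$g(u_{k-1})-g(u_k)\le\eta$ for all $k$ and $g(u_D)=0$.

A small box $i$ with option $(s,\tau)$ places mass on the grid $[D]\times[D]$. It
puts $q_i(\tau)$ on the cell $(s,1)$, and $g_i(u_{k-1})-g_i(u_k)$ on the cell
$(s,k)$ for $2\le k\le D$. Its total mass is at most $z_i\le\eta$. The
\emph{load} of a set of cells is the mass that all small boxes put on it. Every
cell lies in $\Gamma=(1+\log_2D)^2=O(\ell^2)$ dyadic rectangles.

\begin{definition}[close assignments]
Two assignments are \emph{close} if they agree on the large boxes, and their
loads on every dyadic rectangle differ by at most $(4\Gamma+1)\eta$.
\end{definition}

\begin{proposition}\label{prop:stable}
There is $\delta=O(\eta\ell^4)$ with the following property. If $a'$ and $a''$
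are close, and $a$ agrees with them on the large boxes, then
\[
\Phi(a\mid a')\ge(1-\delta)\,\Phi(a\mid a'')-2Z\delta .
\]
\end{proposition}

\begin{proof}
Fix $s\in[D]$. For any assignment, the sums
\[
\sum_{i\text{ small},\ s_i\le s}q_i(\tau_i)
\qquad\text{and}\qquad
\sum_{i\text{ small},\ s_i>s}g_i(u_k)
\]
are the loads of $[s]\times\{1\}$ and of
$\{s+1,\ldots,D\}\times\{k+1,\ldots,D\}$. Each of these sets is a disjoint union
of $O(\ell^2)$ dyadic rectangles. So each sum differs by $O(\eta\ell^4)$ between
$a'$ and $a''$. By the choice of the grid, this remains true when $u_k$ is
replaced by any $u\ge\theta$.

Write $S'=S_s(a')$ and $S''=S_s(a'')$. For a small box, the probabilities
$q_i(\tau_i)$ and $\Pr[\kappa_i>t]$ with $t\ge\theta$ are at most $\eta$. For
$0\le x\le\eta$ we have $x\le-\ln(1-x)\le(1+\eta)x$. Since
$g_i(u)=\int_u^\infty\Pr[\kappa_i>t]\,dt$, replacing each probability $x$ by
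$-\ln(1-x)$ changes the two sums by at most $\eta Z$. The large boxes have the
same options in $a'$ and $a''$. Hence, for a suitable $\delta=O(\eta\ell^4)$,
\begin{equation}\label{eq:close}
Q_s(a')\ge e^{-\delta}Q_s(a''),\qquad
\int_u^\infty\bigl(\Lambda_{S''}(t)-\Lambda_{S'}(t)\bigr)dt\le\delta
\quad\text{for all }u\ge\theta .
\end{equation}

Now let $v\ge\theta$. We use $e^{-x}-e^{-y}\le e^{-x}(y-x)$, and then
$e^{-\Lambda_{S'}(t)}=\Pr[W_{S'}\le t]$, to get
\begin{align*}
h_{S''}(v)-h_{S'}(v)
&=\int_v^\infty\bigl(e^{-\Lambda_{S'}(t)}-e^{-\Lambda_{S''}(t)}\bigr)dt\\
&\le\int_v^\infty\Pr[W_{S'}\le t]\,\bigl(\Lambda_{S''}(t)-\Lambda_{S'}(t)\bigr)dt\\
&=\E\int_{\max\{v,W_{S'}\}}^\infty\bigl(\Lambda_{S''}(t)-\Lambda_{S'}(t)\bigr)dt
\ \le\ \delta .
\end{align*}
Therefore $r_i(\tau,S')\ge r_i(\tau,S'')-\delta z_i$ for every admissible $\tau$.

Finally, the coefficient $Q_{s_i}(a')/(1-q_i(\tau_i))$ in \eqref{eq:phi} is at
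most $2$. For a small box this holds because $q_i(\tau_i)\le\eta$. For a large
box it holds because $1-q_i(\tau_i)$ is one of the factors of $Q_{s_i}(a')$. So
in $\Phi(a\mid a')$ we may replace each $S_{s_i}(a')$ by $S_{s_i}(a'')$ at a total
additive price of $2Z\delta$. All terms are nonnegative, and the first inequality
in \eqref{eq:close} completes the proof.
\end{proof}

\subsection{Obtaining the EPTAS}\label{sec:alg}

Fix $b$ and the options of the large boxes. A \emph{fractional assignment} gives
each small box a probability distribution over its options. The loads and the
function $\Phi(\cdot\mid a')$ extend to affine functions of fractional
assignments. The following form of Beck--Fiala rounding is proved in
Appendix~\ref{app:eptas}.

\begin{lemma}\label{lem:round}
Given a fractional assignment and an affine objective, one can find in polynomial
time an assignment whose objective value is at least as large, and whose load on
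each dyadic rectangle differs from the fractional load by at most $2\Gamma\eta$.
\end{lemma}

A \emph{profile} is a family $(k_R)$ of nonnegative integers, indexed by the
dyadic rectangles, with $\sum_Rk_R\le\Gamma Z/\eta$.

\begin{algorithm}[ht]
\caption{EPTAS with parameter $\eta$}\label{alg:eptas}
\begin{algorithmic}[1]
\For{each backup box $b$, each choice of options for the large boxes, and each
profile $(k_R)$}
\State Let $\mathcal P$ be the set of fractional assignments with load in
$[k_R\eta,(k_R+1)\eta]$ on every $R$.
\If{$\mathcal P\neq\emptyset$}
\State Round any point of $\mathcal P$ to an assignment $\hat a$ by
Lemma~\ref{lem:round}, with objective $0$.
\State Maximize $\Phi(\cdot\mid\hat a)$ over $\mathcal P$ by linear programming.
\State Round the maximizer by Lemma~\ref{lem:round}, with objective
$\Phi(\cdot\mid\hat a)$, and record the result $a$.
\EndIf
\EndFor
\State \Return the best among Weitzman's policy and the policies of the recorded
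assignments.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
We may assume $\OPT>w_\M(\theta)$. Take $a^*$ from Lemma~\ref{lem:blocks}, and let
$k_R$ be its load on $R$ divided by $\eta$ and rounded down. The loads of all
dyadic rectangles sum to at most $\Gamma Z$, so $(k_R)$ is a profile. Consider
the iteration of Algorithm~\ref{alg:eptas} that uses this profile, together with
the backup box and the large-box options of $a^*$. In this iteration
$a^*\in\mathcal P$, and $a^*$, $\hat a$, $a$ are pairwise close. By
Lemma~\ref{lem:blocks} and two uses of Proposition~\ref{prop:stable},
\begin{align*}
U(a)\ge\Phi(a\mid a)&\ge(1-\delta)\,\Phi(a\mid\hat a)-2Z\delta\\
&\ge(1-\delta)\,\Phi(a^*\mid\hat a)-2Z\delta\\
&\ge(1-\delta)^2\,\Phi(a^*\mid a^*)-4Z\delta\ \ge\ \OPT-O(\eta\ell^5).
\end{align*}
A suitable $\eta=\Theta(\eps/\log^5(1/\eps))$ makes the loss at most
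$\eps\le\eps\,\OPT$.

There are at most $Z/\eta$ large boxes, each with $O(D/\eta)$ options. A profile
is a multiset of at most $\Gamma Z/\eta$ rectangles, chosen among fewer than
$4D^2$. So the number of iterations is at most
\[
n\cdot O(D/\eta)^{Z/\eta}\cdot(4D^2)^{\Gamma Z/\eta}
\le n\cdot2^{O(\ell^4/\eta)}=n\cdot2^{O(\eps^{-1}\log^9(1/\eps))}.
\]
The functions $w_S$, $h_S$, and $g_i$ are piecewise linear with polynomially many
rational breakpoints. Thus every number the algorithm uses can be computed
exactly, and each iteration takes time $\poly(|\I|,1/\eps)$. The candidates are
compared using Lemma~\ref{lem:utility}.
\end{proof}

\section{Hardness}\label{sec:hard}

In Section~\ref{sec:normal} we isolate instances in which only an order has to be
chosen. In Section~\ref{sec:embed} we show that these instances can express a
wide class of ordering objectives. Sections~\ref{sec:strong} and~\ref{sec:eth}
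apply this embedding with two different choices of parameters.

\subsection{Separated Instances}\label{sec:normal}

Call an instance \emph{separated} if every box has $v_i\in\{0\}\cup[5,\infty)$,
$\Pr[v_i=0]>0$, and $\mu_i\le5\le\sigma_i$. Following~\cite{FLL23}, the
\emph{normal policy} of an order $i_1,\ldots,i_n$ is the two-phase policy with
first phase $i_1,\ldots,i_{n-1}$, all thresholds $0$, and backup box $i_n$. The
next lemma is proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:normal}
In a separated instance, every deterministic policy is weakly dominated by a
normal policy, which can be read off from its actions when all values are $0$.
The normal policy of $i_1,\ldots,i_n$ has expected utility
\begin{equation}\label{eq:loss}
w_\M(0)+P_n\,c_{i_n}-\sum_{j<n}P_j\,\loss_{i_j},\qquad
\loss_{i_j}=\int_{\sigma_{i_j}}^\infty\Pr[v_{i_j}>t]\,\Pr[W_{\U_j}>t]\,dt .
\end{equation}
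\end{lemma}

On a separated instance, we can therefore turn an algorithm that carries out a
$(1-\eps)$-optimal policy into one that outputs a number in
$[(1-\eps)\OPT,\OPT]$. We simulate it on the all-zero outcome and evaluate
\eqref{eq:loss}. So it suffices to prove that $\OPT$ is hard to estimate.

\subsection{Embedding an Ordering Problem}\label{sec:embed}

Let $\Lo$ and $\Hi$ be disjoint sets of \emph{low} and \emph{high} elements, and
let $m=|\Lo|+|\Hi|$. For an order $\pi$ of $\Lo\cup\Hi$ and $i\in\Lo$, let
$T_i=T_i(\pi)$ be the set of high elements that precede $i$. Each low element
will pay a penalty $\psi_i(T_i)$. We prescribe the increments of $\psi_i$
approximately, and two of its zeros exactly.

\begin{proposition}\label{prop:embed}
Let $d\ge2$ and $0<\gamma\le1/10$. Suppose we are given a matrix
$M\in\mathbb Q^{\Lo\times\Hi}$, vectors $\bx_i,\by_j\in[0,1]^d$, offsets
$o_i\in[-1,1]$, and \emph{targets} $X_i\subseteq Y_i\subseteq\Hi$, with all
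numbers rational, such that
\[
\bigl|M_{ij}-(o_i-\langle\bx_i,\by_j\rangle)\bigr|\le\gamma/5
\quad(i\in\Lo,\ j\in\Hi),\qquad
\sum_{j\in Y_i\setminus X_i}M_{ij}=0\quad(i\in\Lo).
\]
Then one can construct in polynomial time a separated instance with $m+1$ boxes,
costs at most $1$, and values in $\{0,5,8,9\}\cup\{6+\frac k{2d}:0\le k\le2d\}$,
together with numbers $U_0$ and $\lambda=\Theta(\gamma^2/(m^2d^9))$, such that
\[
\OPT=U_0-\lambda\min_\pi\cost(\pi),\qquad
\cost(\pi)=\sum_{i\in\Lo}\omega_i(\pi)\,\psi_i(T_i(\pi)).
\]
Here $\omega_i(\pi)\in[1-\gamma,1]$, and the functions
$\psi_i:2^\Hi\to\mathbb R$ satisfy
\begin{equation}\label{eq:psi}
\psi_i(X_i)=\psi_i(Y_i)=0,\qquad
|\psi_i(T+j)-\psi_i(T)-M_{ij}|\le\gamma
\quad\text{for all }T\subseteq\Hi,\ j\in\Hi\setminus T.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\xi=\frac1{4d},\qquad\nu=\frac{\xi^2}d\le\frac1{128},\qquad
\zeta=\frac{\gamma\nu}{10},\qquad s=\frac\zeta m,\qquad
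\lambda=\frac{s^2\nu}{24}.
\]

\paragraph{Step one: the boxes.}
Cut $[6,7)$ into $d$ equal half-open cells, and let $\rho(t)=1-(2k-1)\xi$ on the
$k$th cell. For $\bx\in[0,1]^d$, let $\hat\bx(t)$ be the $k$th coordinate of
$\bx$ on the first half of the $k$th cell, and its negative on the second half.
Then $F_\bx=\rho+\xi\hat\bx$ is a nonincreasing step function with values in
$[1/2,1]$. With $\bar\rho=\int_6^7\rho^2\in[1/4,3/4]$, we have
\begin{equation}\label{eq:inner}
\int_6^7F_\bx=\frac34,\qquad
\int_6^7F_\bx F_\by=\bar\rho+\nu\langle\bx,\by\rangle .
\end{equation}

There is one box for each element of $\Lo\cup\Hi$. Its value is at most $8$, and
$\Pr[v>t]/s$ is as follows.
\[
\begin{array}{c|cccc|c}
 &t\in[0,5)&t\in[5,6)&t\in[6,7)&t\in[7,8)&\text{index}\\\hline
i\in\Lo&1&\alpha_i/12&F_{\bx_i}(t)/12&\beta_i/12&5\\
j\in\Hi&1&1&F_{\by_j}(t)&(5+\bar\rho)/12&7
\end{array}
\]
The cost of a box is $\int_\sigma^8\Pr[v>t]\,dt\in(0,3s]$, where $\sigma$ is the
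index listed for it. The parameters $\alpha_i,\beta_i$ are fixed in step four.
The rows are valid tail functions provided that $1\le\alpha_i\le12$ and
$0\le\beta_i\le1/2$. One further box $*$ has value $9$ or $0$ with equal
probability, cost $1/2$, and hence index $8$. The instance is separated.

Consider \eqref{eq:loss}. An order that ends with $*$ has utility at least
$w_\M(0)+(1-\zeta)/2-3\zeta$, because every loss is at most $3s$. Any other order
has utility at most $w_\M(0)+3s$, which is smaller. So the optimum is attained by
an order $\pi$ of $\Lo\cup\Hi$ followed by $*$. For all such orders
$P_k=(1-s)^{k-1}$.

\paragraph{Step two: the losses.}
For $T\subseteq\Hi$ and $t\in[6,7)$, define
\[
Q(T)=(1-s)^{|T|},\qquad
R_T(t)=\prod_{j\in\Hi\setminus T}\bigl(1-sF_{\by_j}(t)\bigr),\qquad
G_i(T)=-Q(T)\int_6^7F_{\bx_i}R_T .
\]
Only box $*$ can have $\kappa>7$. So every high box has the same loss
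$\loss_\Hi=s(5+\bar\rho)/24$, wherever it stands. Low boxes have $\kappa\le5$,
so they do not enter the loss of any other box. Thus a low box $i$ with $T_i=T$
has
\[
\loss_i=\frac s{12}\Bigl[\alpha_i\Bigl(1-\tfrac12(1-s)^{|\Hi|-|T|}\Bigr)
+\int_6^7F_{\bx_i}\bigl(1-\tfrac12R_T\bigr)+\frac{\beta_i}2\Bigr].
\]
By \eqref{eq:inner}, this gives the exact identity
\begin{equation}\label{eq:exact}
\frac{24}s\,Q(T)\,(\loss_i-\loss_\Hi)
=G_i(T)+\Bigl(2\alpha_i+\beta_i-\frac72-\bar\rho\Bigr)Q(T)-\alpha_iQ(\Hi).
\end{equation}

\paragraph{Step three: the penalties.}
We take $\psi_i=(G_i+a_iQ+b_i)/(s\nu)$ for suitable constants $a_i,b_i$. For
$j\notin T$ we have $R_T=(1-sF_{\by_j})R_{T+j}$, so
\[
G_i(T+j)-G_i(T)=s\int_6^7F_{\bx_i}(1-F_{\by_j})\,Q(T)R_{T+j},\qquad
Q(T+j)-Q(T)=-sQ(T).
\]
The quantities $Q(T)$, $Q(T)R_{T+j}$, and $Q(T)R_T$ all lie in $[1-\zeta,1]$. By
\eqref{eq:inner}, the increment of $G_i/s$ is therefore within $\zeta$ of
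$\frac34-\bar\rho-\nu\langle\bx_i,\by_j\rangle$.

Let $\tilde a_i=\frac34-\bar\rho-\nu o_i$ and
$\tilde\psi_i=(G_i+\tilde a_iQ)/(s\nu)$. As $|\tilde a_i|\le1$, the increment
$\tilde\psi_i(T+j)-\tilde\psi_i(T)$ is within $2\zeta/\nu=\gamma/5$ of
$o_i-\langle\bx_i,\by_j\rangle$. So it is within $2\gamma/5$ of $M_{ij}$. Adding
the elements of $Y_i\setminus X_i$ one at a time gives
\[
|\tilde\psi_i(Y_i)-\tilde\psi_i(X_i)|\le\tfrac25\gamma\,|Y_i\setminus X_i|,
\qquad Q(X_i)-Q(Y_i)\ge s(1-\zeta)\,|Y_i\setminus X_i| .
\]
Hence there is $a_i$ with $|a_i-\tilde a_i|\le\gamma\nu/2$ for which $G_i+a_iQ$
takes the same value at $X_i$ and $Y_i$. (If $X_i=Y_i$, take $a_i=\tilde a_i$.)
Put $b_i=-G_i(X_i)-a_iQ(X_i)$. The increments of $\psi_i$ and $\tilde\psi_i$
differ by at most $\gamma/2$, so \eqref{eq:psi} holds.

\paragraph{Step four: fixing the parameters.}
Set
\[
\alpha_i=\frac{2+\bar\rho-b_i}{Q(\Hi)},\qquad
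\beta_i=a_i+\frac72+\bar\rho-2\alpha_i .
\]
We have $|a_i-(\frac34-\bar\rho)|\le2\nu$ and $|G_i(X_i)+\frac34|\le\zeta$. Since
$\zeta\le\nu/100$, we obtain in turn $|b_i-\bar\rho|\le3\nu$,
$|\alpha_i-2|\le4\nu$, and $|\beta_i-\frac14|\le10\nu$. So the distributions of
step one are valid.

With these parameters, the right side of \eqref{eq:exact} equals
$s\nu\,\psi_i(T)-(2+\bar\rho)$. The first phase reaches the low box $i$ with
probability $\omega_iQ(T_i)$, where $\omega_i=(1-s)^k\in[1-\gamma,1]$ and $k$ is
the number of low boxes before $i$. The total loss in \eqref{eq:loss} is thus
\[
\loss_\Hi\sum_{k=0}^{m-1}(1-s)^k-\frac{s(2+\bar\rho)}{24}\sum_{i\in\Lo}\omega_i
+\lambda\sum_{i\in\Lo}\omega_i\,\psi_i(T_i).
\]
Here $\sum_i\omega_i=\sum_{k=0}^{|\Lo|-1}(1-s)^k$ does not depend on $\pi$.
Collecting into $U_0$ all terms of \eqref{eq:loss} that do not depend on $\pi$
finishes the proof.
\end{proof}

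\subsection{Encoding Vertex Cover, and Strong NP-Hardness}\label{sec:strong}

Both reductions use the same layout. Let $G$ be a graph on the vertex set $[N]$,
and let $\vc(G)$ be the size of its smallest vertex cover. Take $\Hi=[2N]$, where
vertex $z$ owns the elements $2z-1$ and $2z$. Put $B_z=[2z-2]\cup\{2z\}$. There
are three kinds of low elements.
\begin{itemize}
\item An \emph{anchor} for $z\in[N]$ has $X_i=Y_i=[2z]$.
\item The \emph{vertex element} for $z\in[N]$ has $X_i=Y_i=B_z$.
\item The \emph{edge element} for an edge $\{u,v\}$ with $u<v$ has $X_i=[2u-1]$
and $Y_i=[2v-1]$.
\end{itemize}
A \emph{prefix} of $\pi$ is an initial segment of the order that $\pi$ induces on
$\Hi$. Each $T_i$ is a prefix, and the low elements can be placed at any prefixes
we choose.

Call $\pi$ \emph{regular} if every $[2z]$ is a prefix. In that case exactly one
of $[2z-1]$ and $B_z$ is a prefix, and we say that $\pi$ \emph{selects} $z$ if it
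is $[2z-1]$. In a regular order, a vertex element can reach its target exactly
when its vertex is not selected. An edge element can reach a target exactly when
one of its endpoints is selected.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Use one anchor for each vertex. Let $\bar\jmath$ be the other element owned by
the owner of $j$. For an edge $\{u,v\}$, let $p(t)=(t-2u+1)(t-2v+1)$. Define
\[
M^0_{ij}=\begin{cases}
K(2j-4z-1)&\text{if $i$ is the anchor for $z$},\\
2\bar\jmath-4z+1&\text{if $i$ is the vertex element for $z$},\\
p(j)^2-p(j-1)^2&\text{if $i$ is the edge element for $\{u,v\}$}.
\end{cases}
\]
Here $K=\poly(N)$ is $N$ plus the sum of $|M^0_{ij}|$ over all entries of the
edge rows. Let
\[
\psi^0_i(T)=\sum_{j\in T}M^0_{ij}-\sum_{j\in X_i}M^0_{ij},\qquad
\cost^0(\pi)=\sum_{i\in\Lo}\psi_i^0(T_i).
\]
We claim that $\min_\pi\cost^0(\pi)=\vc(G)$.

An anchor or vertex row is negative on its target and positive elsewhere. So
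$\psi^0_i(T)\ge K|T\sd[2z]|$ for an anchor, and $\psi^0_i(T)\ge|T\sd B_z|$ for a
vertex element. A vertex element also has $\psi_i^0([2z])=1$. An edge element has
$\psi^0_i([t])=p(t)^2$, which is $0$ at its two targets and at least $1$
otherwise. Moreover, for $t=2z-1$ the number $p(t)$ is a multiple of $4$, so
\[
\psi^0_i(B_z)=p(t-1)^2+p(t+1)^2-p(t)^2=p(t)\bigl(p(t)+4\bigr)+2p'(t)^2+2\ge2 .
\]
An order that is not regular makes some anchor pay at least $K$, so it costs at
least $N$ in total. A regular order costs at least the number of selected
vertices plus the number of edges they leave uncovered, which is at least
$\vc(G)$. Selecting a minimum cover and placing the low elements optimally gives
equality. This proves the claim.

Every row of $M^0$ is an affine function of $(j,j^2,j^3,\bar\jmath)$. Let
$\by_j\in[0,1]^5$ consist of these four numbers divided by $32N^3$, and a fifth
coordinate that makes the sum $1$. Then
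$M^0_{ij}=\langle\mathbf m_i,\by_j\rangle$ for integer vectors $\mathbf m_i$ with
$\|\mathbf m_i\|_\infty\le J=\poly(N)$. Apply Proposition~\ref{prop:embed} with
\[
d=5,\qquad M=\frac{M^0}{2J},\qquad
\bx_i=\frac12\one-\frac{\mathbf m_i}{2J},\qquad o_i=\frac12,\qquad
\gamma=\frac1{24NJ|\Lo|}.
\]
The representation of $M$ is exact, and the values lie in the set named in the
theorem. By \eqref{eq:psi}, $|2J\psi_i-\psi^0_i|\le4NJ\gamma$. Also
$|\psi_i^0|\le2NJ$. Hence
$|2J\cost(\pi)-\cost^0(\pi)|\le6NJ|\Lo|\gamma=1/4$ for every $\pi$. With
$\lambda'=\lambda/(2J)\ge1/\poly(N)$, we conclude that
\begin{equation}\label{eq:gap}
\bigl|\OPT-(U_0-\lambda'\vc(G))\bigr|\le\lambda'/4 .
\end{equation}
Since $\OPT\le9$, an FPTAS run with $\eps=\lambda'/100$ would determine $\vc(G)$
in polynomial time.

For strong NP-hardness, round the costs and the probabilities of nonzero values
down to multiples of $1/R$, moving the spare probability to the value $0$. The
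joint distribution moves by $O(m/R)$ in total variation, and every realized
utility is $O(m)$ in absolute value. So the utility of each policy moves by
$O(m^2/R)$, which is at most $\lambda'/8$ for a suitable integer $R=\poly(N)$. By
\eqref{eq:gap}, $\vc(G)\le k$ holds if and only if the new optimum is at least
$U$, where $U$ is any multiple of $1/R$ within $\lambda'/16$ of
$U_0-\lambda'(k+\frac12)$. All numerators and denominators are now polynomially
bounded.
\end{proof}

\subsection{Obtaining the Nearly Matching Lower Bound}\label{sec:eth}

We need a source problem with a linear gap. The following statement is the
quasi-linear PCP theorem of Dinur~\cite{Din07}, which builds on~\cite{BS08},
composed with the linear-size gap reductions of~\cite{PY91} to bounded-occurrence
3SAT and then to \textsc{Vertex Cover}.

\begin{fact}\label{fact:pcp}
There are positive constants $\Delta,\delta_0,C_0$ and a polynomial time
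algorithm with the following property. It maps a 3-CNF formula with $r\ge2$
clauses to a graph $G$ with $N=O(r\log^{C_0}r)$ vertices and maximum degree at
most $\Delta$, together with an integer $k$. If the formula is satisfiable, then
$\vc(G)\le k$. Otherwise $\vc(G)\ge k+\delta_0N$.
\end{fact}

After adding isolated vertices and decreasing $\delta_0$, we may assume that $N$
is a power of two, that the endpoints of each edge differ by at least $3$, and
that $1/\delta_0$ and $\Delta$ are positive integers. Set $\gamma=\delta_0/10$.

We use the layout of Section~\ref{sec:strong} with $K=1000\Delta$ anchors for
each vertex, so $m=\Theta(N)$. This time $M$ is a sign matrix. An anchor or
vertex row is $-1$ on its target and $+1$ elsewhere. The row of the edge
$\{u,v\}$ is
\[
M_{ij}=f_i(j)-f_i(j-1),\qquad f_i(t)=\min\{|t-2u+1|,\,|t-2v+1|\}.
\]
This row sums to zero over $Y_i\setminus X_i$. In every row, the entries $-1$
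form at most two intervals. Appendix~\ref{app:hard} uses this to prove the
following.

\begin{lemma}\label{lem:dimension}
For some $d=O(\log^6N)$, one can compute in polynomial time rational vectors
$\bx_i,\by_j\in[0,1]^d$ with $|M_{ij}-(1-\langle\bx_i,\by_j\rangle)|\le\gamma/5$
for all $i,j$.
\end{lemma}

Apply Proposition~\ref{prop:embed} to these vectors, with $o_i=1$. Although each
increment now carries a constant error, the optimal cost remains close to
$\vc(G)$.

\begin{proposition}\label{prop:sound}
We have $(1-\gamma)^2\vc(G)\le\min_\pi\cost(\pi)\le(1+\gamma)\vc(G)$.
\end{proposition}

\begin{proof}
We first draw some consequences of \eqref{eq:psi}. Each $\psi_i$ changes by at
most $1+\gamma$ when one element is added or removed. Walking from the nearest
target one element at a time gives
\begin{align}
\psi_i(T)&\ge(1-\gamma)\,|T\sd X_i|&&\text{for anchors and vertex elements},
\label{eq:single}\\
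\psi_i([t])&\ge(1-\gamma)\,f_i(t)&&\text{for edge elements}.\label{eq:double}
\end{align}
The element of an edge $\{u,v\}$ also satisfies
\begin{equation}\label{eq:swapped}
\psi_i(B_z)\ge1\qquad\text{for all }z\in[N].
\end{equation}
Indeed, if $z\in\{u,v\}$, we reach $B_z$ from the target $[2z-1]$ by removing
$2z-1$ and adding $2z$. Each of these steps raises $\psi_i$ by at least
$1-\gamma$. If $z\notin\{u,v\}$, the odd numbers $f_i(2z-2)$ and $f_i(2z)$ are not
both $1$, because $|u-v|\ge3$. The set $B_z$ is one step from each of $[2z-2]$
and $[2z]$, so $\psi_i(B_z)\ge3(1-\gamma)-(1+\gamma)\ge1$.

For the upper bound, take a regular order that selects a minimum cover. Place the
vertex element of each selected $z$ at $[2z]$, where it pays at most $1+\gamma$.
Place every other low element at one of its targets.

For the lower bound, fix any order $\pi$, and let $\Pi_t$ be its prefix of size
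$t$. We measure its distortion by
\[
D_z=|\Pi_{2z}\sd[2z]|\quad(0\le z\le N),\qquad
\mathcal D=\sum_zD_z,\qquad
D^*_u=\max\{D_z:|z-u|\le3D_z\}\quad(u\in[N]).
\]
Each $D_z$ is even, $D_0=0$, and $|D_{z+1}-D_z|\le4$.

\paragraph{Step one: the anchors pay for distortion.}
For every $t$ we have $|\Pi_t\sd\Pi_{2z}|=|t-2z|\le|\Pi_t\sd[2z]|$. The triangle
inequality gives $|\Pi_t\sd[2z]|\ge D_z/2$. By \eqref{eq:single}, the anchors
contribute at least $(1-\gamma)^2K\mathcal D/2$ to $\cost(\pi)$.

\paragraph{Step two: distortion has limited reach.}
We claim that
\begin{equation}\label{eq:reach}
\sum_{u\in[N]}D^*_u\le120\,\mathcal D .
\end{equation}
Suppose $D^*_u=D_z>0$ with $|z-u|\le3D_z$. There are at least $D_z/8$ integers
$z'$ in $[z-D_z/8,z]$, and they are nonnegative because $D_z\le4z$. Each of them
has $D_{z'}\ge D_z/2$ and $|z'-u|\le\frac{25}8D_z\le7D_{z'}$. Hence
\[
D^*_u\le8\cdot\bigl|\{z':D_{z'}>0,\ |z'-u|\le7D_{z'}\}\bigr| .
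\]
A given $z'$ is counted for at most $15D_{z'}$ vertices $u$. Summing over $u$
proves \eqref{eq:reach}.

\paragraph{Step three: cheap edges.}
Call an edge \emph{cheap} if its element $i$ has $\psi_i(T_i)<1-\gamma$. We claim
that a cheap edge has an endpoint $u$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $T_i=[2u-1]$, and so $\psi_i(T_i)=0$;
\item[(b)] $D^*_u>0$ and $\psi_i(T_i)\ge-2D^*_u$.
\end{enumerate}
Let $t=|T_i|$. If $D_{\lfloor t/2\rfloor}=D_{\lceil t/2\rceil}=0$, then $T_i$ is
$[t]$ or $B_{\lceil t/2\rceil}$. In that case \eqref{eq:double} and
\eqref{eq:swapped} force (a).

Otherwise there is $z$ with $|t-2z|\le1$ and $D_z\ge2$. Then
$|T_i\sd[2z]|\le D_z+1\le\frac32D_z$. Let $u$ be an endpoint with
$f_i(2z)=|2z-2u+1|$, and note that this is at least $|z-u|$. By
\eqref{eq:double},
\[
1-\gamma>\psi_i(T_i)\ge(1-\gamma)\,|z-u|-2D_z .
\]
Therefore $|z-u|\le1+2D_z/(1-\gamma)\le3D_z$. So $D^*_u\ge D_z$, and (b) holds.

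\paragraph{Step four: extracting a cover.}
Let $C_1$ be the set of vertices $z$ for which $B_z$ is not a prefix. Let
$C_2=\{u:D^*_u>0\}$, and let $E'$ be the set of edges that are not cheap. In case
(a) we have $u\in C_1$, since $B_u$ and $[2u-1]$ are different sets of equal
size. In case (b) we have $u\in C_2$. So $C_1\cup C_2$ covers all cheap edges,
and \eqref{eq:reach} gives
\[
\vc(G)\le|C_1|+|C_2|+|E'|\le|C_1|+|E'|+120\,\mathcal D .
\]
Each vertex element of $C_1$ and each edge element of $E'$ contributes at least
$(1-\gamma)^2$ to $\cost(\pi)$. The other vertex elements contribute at least
$0$. The cheap edges together contribute at least
$-2\Delta\sum_uD^*_u\ge-240\Delta\mathcal D$. With step one and $K=1000\Delta$,
\begin{align*}
\cost(\pi)&\ge(1-\gamma)^2\bigl(|C_1|+|E'|+500\Delta\mathcal D\bigr)
-240\Delta\mathcal D\\
&\ge(1-\gamma)^2\bigl(|C_1|+|E'|+120\,\mathcal D\bigr)\ \ge\ (1-\gamma)^2\vc(G).
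\end{align*}
The second inequality uses $(1-\gamma)^2\ge0.8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
By Proposition~\ref{prop:sound}, $\min_\pi\cost(\pi)$ is within
$2\gamma N=\delta_0N/5$ of $\vc(G)$. So
$\OPT\ge U_0-\lambda(k+0.2\,\delta_0N)$ if the formula is satisfiable, and
$\OPT\le U_0-\lambda(k+0.8\,\delta_0N)$ if it is not. Since $\OPT\le9$, a
$(1-\eps)$-approximation with $\eps=\lambda\delta_0N/20$ tells the two cases
apart.

We have $1/\lambda=O(m^2d^9)=O(N^2\log^{54}N)$, and hence
\[
1/\eps=O(N\log^{54}N)=O(r\log^{C_0+54}r).
\]
The instance has length $\poly(r)$. For $C=C_0+55$, an algorithm as in the theorem
would decide satisfiability of 3-CNF formulas with $r$ clauses in time
$2^{O(r/\log r)}$. By the sparsification lemma~\cite{IPZ01}, ETH excludes every
running time of the form $2^{o(r)}$.
\end{proof}

\appendix

\section{Missing Proofs of Section~\ref{sec:model}}\label{app:model}

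\begin{proof}[Proof of Lemma~\ref{lem:max}]
The searcher may ignore the outside option or run Weitzman's policy, so
$V(S,\alpha)\ge\max\{V(S),w_S(\alpha)\}$. For the reverse inequality, we bound
each term of \eqref{eq:bellman}, by induction on $|S|$. Clearly
$\alpha\le w_S(\alpha)$ and $\mu_i\le V(S)$. By induction, opening box $i$ is worth
\[
\E\max\{V(S-i),\,w_{S-i}(\alpha),\,w_{S-i}(v_i)\}-c_i .
\]
The first two entries are constants, so the smaller one can be dropped. If we
drop the second, we get $\E\,V(S-i,v_i)-c_i\le V(S)$. If we drop the first, we
get $\E\,w_{S-i}(\max\{\alpha,v_i\})-c_i$, which is at most $w_S(\alpha)$ by
Fact~\ref{fact:weitz}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:utility}]
The first phase reaches $i=i_j$ with probability $P_j$. There it pays
$c_i=\E(v_i-\sigma_i)^+$, and it collects $v_i+h_{\U_j}(v_i)$ if $v_i>\tau_j$.
Since $\tau_j\le\sigma_i$, we have
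$\one[v_i>\tau_j]\,v_i-(v_i-\sigma_i)^+=\one[v_i>\tau_j]\,\kappa_i$. So this step
contributes $P_j\,r_i(\tau_j,\U_j)$. The backup box is claimed with probability
$P_{k+1}$, independently of its value.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:eptas}}\label{app:eptas}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $i=i_j$ lie in block $s<D$ of an assignment $a$. Let $S^+$ be the set of boxes
that follow $i$ within its block. In the notation of Lemma~\ref{lem:utility},
\begin{equation}\label{eq:within}
\frac{Q_s(a)}{1-q_i(\tau_i)}=P_j\prod_{i'\in S^+}\bigl(1-q_{i'}(\tau_{i'})\bigr),
\qquad \U_j=S_s(a)\cup S^+ .
\end{equation}
Also $Q_D(a)=P_{k+1}$. Since $r_i$ is nonnegative and nondecreasing in the set,
comparing term by term gives $U(a)\ge\Phi(a\mid a)$.

Now take the policy of Lemma~\ref{lem:thresholds}, and let $U^*\ge\OPT-\eta$ be
its utility. Scan its first phase, and start a new block whenever the next box
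would push the total size of the current nonempty block above $\eta$. Each block
is a single box or has total size at most $\eta$. Any two consecutive blocks have
total size above $\eta$, so there are at most $2Z/\eta+1\le D-1$ blocks. Give all
remaining boxes the option $(D,\infty)$, and call the resulting assignment $a^*$.

For $a^*$, every set $S^+$ has total size at most $\eta$. So the product in
\eqref{eq:within} is at least $1-\eta$. Moreover, for $v\ge\theta$,
\[
h_{\U_j}(v)\le h_{S_s(a^*)}(v)+\sum_{i'\in S^+}g_{i'}(\theta)
\le h_{S_s(a^*)}(v)+\eta .
\]
Thus the term of box $i$ in $\Phi(a^*\mid a^*)$ is at least
$(1-\eta)P_j\,r_i(\tau_i,\U_j)-\eta P_j\,q_i(\tau_i)$. The numbers
$P_j\,q_i(\tau_i)$ are probabilities of disjoint events. Hence
$\Phi(a^*\mid a^*)\ge(1-\eta)U^*-\eta\ge\OPT-4\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
There is one variable for each small box and each of its options. Each dyadic
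load is a nonnegative linear form in these variables. The coefficients of one
variable, summed over all dyadic rectangles, are at most $\Gamma\eta$.

Suppose that $f>0$ variables lie strictly between $0$ and $1$. Call a rectangle
\emph{active} if the coefficients of these variables in its load sum to more than
$2\Gamma\eta$. Fewer than $f/2$ rectangles are active. At most $f/2$ boxes own a
fractional variable, since each such box owns at least two. So there is a nonzero
direction, supported on the fractional variables, that preserves every active
load and the sum of the variables of every box. Orient it so that the objective
does not decrease, and move until another variable reaches $0$ or $1$. Repeat
until all variables are integral.

The load of a rectangle does not change while the rectangle is active. Once it is
inactive, only the variables that are fractional at that time can still move,
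each by less than $1$ in total. So its load changes by at most $2\Gamma\eta$.
Each direction solves a subsystem of the original coefficient matrix, so the
bit length of a common denominator grows by only a polynomial amount per step.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
After a nonzero value is seen, the outside option is at least every mean. Claiming
a closed box is then no better than stopping, so by Fact~\ref{fact:weitz} we may
assume that the policy continues with Weitzman's policy. It remains to consider
the path on which all values are $0$.

We may assume that this path ends by claiming some box $b$. If it stops with a
box still closed, it can claim that box. If it opens every box, it can claim the
last one instead of opening it. Now suppose that a box $i\ne b$ is still closed
at the end of the path. Opening $i$ just before the claim, with threshold $0$,
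replaces $\mu_b$ by at least
\[
\E\kappa_i+\Pr[v_i=0]\,\mu_b\ge5\Pr[v_i>0]+\Pr[v_i=0]\,\mu_b\ge\mu_b .
\]
Repeating this step yields a normal policy.

For the formula, condition on the first box with a nonzero value to get
\[
w_\M(0)=\E W_\M=\sum_{j=1}^nP_j\,
\E\bigl[\one[v_{i_j}>0]\,(\kappa_{i_j}+h_{\U_j}(\kappa_{i_j}))\bigr].
\]
Compare this with Lemma~\ref{lem:utility}. The last term here is
$P_n(\mu_{i_n}-c_{i_n})$, whereas the normal policy earns $P_n\mu_{i_n}$. For
$j<n$ and $i=i_j$, the $j$th term here exceeds that of the normal policy by $P_j$
times
\[
\E\bigl[h_{\U_j}(\kappa_i)-h_{\U_j}(v_i)\bigr]
=\E\int_{\sigma_i}^\infty\one[v_i>t]\,\Pr[W_{\U_j}>t]\,dt=\loss_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dimension}]
We use the standard design formed by graphs of low-degree polynomials, as
in~\cite{NW94}. Let $\ell=1+\log_2(2N)$, and let $p$ be a prime between
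$40\ell^3/\gamma$ and $80\ell^3/\gamma$. There are fewer than $2^\ell$ dyadic
intervals of $[2N]$. Assign to them distinct polynomials over $\mathbb F_p$ of
degree less than $\ell$ with coefficients in $\{0,1\}$. The graph of each
polynomial is a set of $p$ points in $\mathbb F_p^2$, and two different graphs
share fewer than $\ell$ points.

Write $\{j:M_{ij}=-1\}$ as a disjoint union of at most $4\ell$ dyadic intervals,
and let $A_i$ be the union of their graphs. Let $A'_j$ be the union of the graphs
of the $\ell$ dyadic intervals that contain $j$. These two families of intervals
have exactly one member in common if $M_{ij}=-1$, and none otherwise. Hence
\[
0\le|A_i\cap A'_j|-p\cdot\one[M_{ij}=-1]\le4\ell^3 .
\]
Take $d=p^2$. Let $\bx_i$ be $2/p$ times the indicator vector of $A_i$, and let
$\by_j$ be the indicator vector of $A'_j$. Then
$|M_{ij}-(1-\langle\bx_i,\by_j\rangle)|\le8\ell^3/p\le\gamma/5$.
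\end{proof}

\end{document}
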